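\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{{\bf Hook expansions for products of polynomial solutions to
Macdonald's difference equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every structure constant of Macdonald polynomials, and of
Jack polynomials, is an integral combination of Stanley's products of
upper and lower hooks. There is no restriction on the partitions or on the
Littlewood--Richardson multiplicity. In the Jack case the coefficients are
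multiplicities of Lagrangian subspaces, taken with explicit signs. The
proof realizes all the structure constants of a given bidegree as local
characters of one Cohen--Macaulay sheaf on a product of Hilbert schemes.
As consequences we obtain a Schur positivity property of modified
Macdonald polynomials and a sufficient condition for a structure constant
to be nonnegative.
\end{abstract}

\section{Introduction}

For a box $s$ of a partition $\lambda$, with arm length $a$ and leg length
$l$, define the upper and lower hooks
$$
U(s)=1-q^{a+1}t^{l},\qquad L(s)=1-q^{a}t^{l+1},
$$
$$
h^*(s)=\alpha(a+1)+l,\qquad h_*(s)=\alpha a+l+1,
$$
and put $h(s)=a+l+1$. Let $P_\lambda$ be the Macdonald symmetric function
and $J_\lambda=P_\lambda\prod_{s\in\lambda}L(s)$ its integral form. These
functions are orthogonal for the scalar product
$$
\langle p_\rho,p_\sigma\rangle_{q,t}
=\delta_{\rho\sigma}\,z_\rho\prod_i\frac{1-q^{\rho_i}}{1-t^{\rho_i}},
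$$
see ref.~\cite{Ma}, chapter VI. If $q=t^\alpha$ and $t\to1$, then
$(1-t)^{-|\lambda|}J_\lambda$ tends to the Jack function
$J_\lambda^{(\alpha)}$, and the scalar product tends to Jack's product
$\langle\,,\rangle_\alpha$. The Hall product is written $\langle\,,\rangle$.

In finitely many variables $P_\lambda$ solves Macdonald's system of
difference equations. Kazarnovski-Krol \cite{KK} constructed the Harish
Chandra solutions of this system from vertex operators, and $P_\lambda$ is
the case in which the series terminates. The system is regarded there as a
deformation of the equations for spherical functions on a symmetric space.
From this point of view the next question is how a product of two solutions
decomposes. The answer is contained in
\begin{equation}\label{G}
G_{\lambda\mu}^\nu(q,t)=\langle J_\lambda J_\mu,J_\nu\rangle_{q,t},\qquad
g_{\lambda\mu}^\nu(\alpha)=
\langle J^{(\alpha)}_\lambda J^{(\alpha)}_\mu,J^{(\alpha)}_\nu\rangle_\alpha,
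\end{equation}
where $|\lambda|+|\mu|=|\nu|=n$. Let $c_{\lambda\mu}^\nu$ denote the
Littlewood--Richardson coefficient.

\begin{definition}{(Hook products)}
Given a list of partitions, let $B$ be the disjoint union of their sets of
boxes. For $D\subset B$ set
$$
H_D=\prod_{s\in D}U(s)\prod_{s\notin D}L(s),\qquad
h_D=\prod_{s\in D}h^*(s)\prod_{s\notin D}h_*(s).
$$
\end{definition}

Stanley (\cite{St}, conjecture 8.5) predicted that $g_{\lambda\mu}^\nu$ is a
single product $h_D$ when $c_{\lambda\mu}^\nu=1$. Special cases are in
refs.~\cite{Nq}, \cite{MW}, \cite{AM}. Safonkin \cite{Sa} has announced the
general formula for $c_{\lambda\mu}^\nu=1$ and reports an independent formal
proof by Mickler. We do not use these results. For $c_{\lambda\mu}^\nu>1$ a
single product is impossible, as one sees at $\alpha=1$. Integer
combinations of the $h_D$, called Stanley sums, have been proposed as the
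general form of the answer, see refs.~\cite{AM}, \cite{Mi}; the second of
them studies the triple $(21,21,321)$ in detail. Yip's rule \cite{Y} covers
all triples, but its terms are not hook products.

Our main result is the following.

\medskip
{\bf Theorem.} For all $\lambda,\mu,\nu$ there are Laurent polynomials
$m_D\in\Z[q^{\pm1},t^{\pm1}]$ and integers $e_D\ge0$ such that
$$
G_{\lambda\mu}^\nu=\sum_{D\subset B}m_D\,H_D,\qquad
g_{\lambda\mu}^\nu=\sum_{D\subset B}(-1)^{n-|D|}e_D\,h_D,\qquad
c_{\lambda\mu}^\nu=\sum_{D\subset B}(-1)^{n-|D|}e_D .
$$
The sum $\sum e_D$ is the multiplicity, at the triple of monomial ideals
$(I_\lambda,I_\mu,I_\nu)$, of the variety
\begin{equation}\label{Z}
Z=\overline{\{(I,J,I\cap J):\ I+J=\C[x,y]\}}\subset
\Hilb^{|\lambda|}\times\Hilb^{|\mu|}\times\Hilb^{n}.
\end{equation}
Here $\Hilb^n$ is the Hilbert scheme of $n$ points in $\C^2$. See theorems
\ref{th1} and \ref{th2} below. Theorem \ref{th1} allows any number of
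factors on both sides of the scalar product.

\begin{remark}
It is conjectured that $g_{\lambda\mu}^\nu$ has nonnegative coefficients
(\cite{St}, conjecture 8.3) and that $G_{\lambda\mu}^\nu\ge0$ for
$0<q,t<1$, cf.~\cite{GM}. We do not prove this, and our expansion has
signs. Theorem \ref{th3} gives $G_{\lambda\mu}^\nu\ge0$ under a dimension
condition on $Z$. Remark \ref{fail} shows that the condition can fail.
\end{remark}

We begin with the smallest example, where everything can be written in
coordinates.

\section{$A_1$-case}

\subsection{}
Take $\lambda=\mu=(1)$ and $\nu=(2)$. Since $J_{(1)}=(1-t)p_1$, and $P_{(2)}$
enters $p_1^2$ with coefficient $1$, one has
\begin{equation}\label{ex}
G_{\lambda\mu}^\nu=(1-t)^2(1-q)(1-q^2).
\end{equation}
Give the functions $x,y$ the weights $q,t^{-1}$. Near $(I_\lambda,I_\mu,I_\nu)$
the three ideals have the form
$$
(x-x_1,\,y-y_1),\qquad(x-x_2,\,y-y_2),\qquad(x^2-b_1x+b_2,\ y-b_3x-b_4).
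$$
The variety $Z$ is given by
$$
b_1=x_1+x_2,\qquad b_2=x_1x_2,\qquad y_1=b_3x_1+b_4,\qquad y_2=b_3x_2+b_4 .
$$
These equations have weights $q,q^2,t^{-1},t^{-1}$. The character of their
Koszul complex is therefore (\ref{ex}) multiplied by $t^{-2}$.

The eight coordinates form four symplectically dual pairs of weights, one
pair for each box. The variety $Z$ is smooth and Lagrangian, so its
equations take one weight from each pair. This is the choice of an upper
or a lower hook.

\subsection{}
Beyond $A_1$ multiplicities appear. For $\lambda=\mu=(2,1)$, $\nu=(3,2,1)$
one has $c_{\lambda\mu}^\nu=2$, so by the theorem $Z$ is singular at this
point. In such cases we degenerate $Z$, through Lagrangian varieties, to a
union of coordinate subspaces. Each subspace contributes one hook product.

\section{Hilbert schemes and Procesi bundles}

The facts in this section are taken from refs.~\cite{H1}, \cite{H2}, \cite{Na}.

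\subsection{Hilbert schemes.}\label{hilb}
The variety $\Hilb^n$ parametrizes the ideals of colength $n$ in $\C[x,y]$.
It is smooth and irreducible of dimension $2n$. An ideal $I$ determines a
pair of commuting matrices $M_x,M_y$, the operators of multiplication on
$\C[x,y]/I$. Their joint spectrum is called the cycle of $I$. The form
\begin{equation}\label{om}
\Omega={\rm tr}\,(dM_x\wedge dM_y)
\end{equation}
does not depend on the local choice of basis and is symplectic.

Let the torus $T=(\C^*)^2$ act so that $x,y$ have weights $q$ and
$\tau=t^{-1}$. The fixed points are the monomial ideals
$I_\lambda=(x^{\lambda_1},x^{\lambda_2}y,\ldots)$. The cotangent space at
$I_\lambda$ has a basis $u_s,v_s$, $s\in\lambda$, with weights
\begin{equation}\label{wt}
u_s:\ q^{a+1}t^{l},\qquad v_s:\ q^{-a}t^{-l-1}.
\end{equation}
The form $\Omega$ has weight $qt^{-1}$, the product of the two weights
(\ref{wt}). Neither $u_s\wedge u_{s'}$ nor $v_s\wedge v_{s'}$ has this
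weight. Hence the basis can be chosen so that
$\Omega=\sum u_s\wedge v_s$ at $I_\lambda$.

\subsection{Procesi bundles.}\label{proc}
Let $R=\C[x_1,y_1,\ldots,x_n,y_n]$. Haiman \cite{H1} proved that $\Hilb^n$
carries a $T$-equivariant vector bundle $\cP$ with the following properties.

\begin{enumerate}
\item $\cP$ is a quotient of the trivial bundle with fibre $R$. The fibre
$\cP_I$ is the quotient of $R$ by an $S_n$-stable ideal. It affords the
regular representation of $S_n$ and is supported on the orderings of the
cycle of $I$.
\item The quotient $\cP_I$ of $R$ determines $I$.
\item If $I$ and $J$ have disjoint supports, then $\cP_{I\cap J}$ is induced
from $\cP_I\otimes\cP_J$.
\item The bigraded Frobenius characteristic of $\cP_{I_\lambda}$ is the
modified Macdonald polynomial
\begin{equation}\label{Ht}
\widetilde H_\lambda(X;q,\tau)=t^{-n(\lambda)}J_\lambda[X/(1-t)] .
\end{equation}
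\end{enumerate}
Here $n(\lambda)=\sum(i-1)\lambda_i$, and square brackets denote plethystic
substitution. We shall also use the standard identity
\begin{equation}\label{dual}
\widetilde H_\lambda(X;q^{-1},\tau^{-1})=
q^{-n(\lambda')}\tau^{-n(\lambda)}\,\omega\widetilde H_\lambda(X;q,\tau),
\end{equation}
where $\omega p_r=(-1)^{r-1}p_r$.

For a $T$-equivariant coherent sheaf $\cF$ on a smooth variety and a fixed
point $p$, the local character is
$$
K_p(\cF)=\sum_i(-1)^i\,{\rm ch}\,{\rm Tor}_i(\cF,\C_p)
\in\Z[q^{\pm1},t^{\pm1}].
$$
We write $A\doteq A'$ if $A=q^it^jA'$ for some integers $i,j$.

\section{Structure constants of Macdonald polynomials are sums of hook products}

\begin{theorem}{(Hook expansion)}\label{th1}

1. Let $\lambda^1,\ldots,\lambda^r$ and $\nu^1,\ldots,\nu^{r'}$ be two lists
of partitions, each of total size $n$, and let $B$ be the set of all their
$2n$ boxes. There are $m_D\in\Z[q^{\pm1},t^{\pm1}]$ and integers $e_D\ge0$
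such that
\begin{equation}\label{main}
\langle J_{\lambda^1}\cdots J_{\lambda^r},\,
J_{\nu^1}\cdots J_{\nu^{r'}}\rangle_{q,t}=\sum_{D\subset B}m_DH_D,
\qquad m_D(1,1)=(-1)^{n-|D|}e_D .
\end{equation}

2. Let $B$ be the set of the $n$ boxes of $\lambda^1,\ldots,\lambda^r$, and
let $s_\rho$ be a Schur function of degree $n$. There are
$m_D\in\Z[q^{\pm1},t^{\pm1}]$ and integers $e_D\ge0$ such that
\begin{equation}\label{main2}
\langle J_{\lambda^1}\cdots J_{\lambda^r},\,s_\rho\rangle
=\sum_{D\subset B}m_DH_D,\qquad m_D(1,1)=(-1)^{|D|}e_D .
\end{equation}

In both cases the corresponding coefficient for Jack functions equals
$\sum_D m_D(1,1)\,h_D$.
\end{theorem}

\begin{remark}
For example, the coefficient of $s_{(1,1)}$ in $J^{(\alpha)}_{(2)}$ is
$1-\alpha=(\alpha+1)\cdot1-2\alpha\cdot1$, with the signs of (\ref{main2}).
The expansions are not unique. The proof constructs one for each ordering
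of $B$ and each choice of the basis (\ref{wt}).
\end{remark}

\begin{theorem}{(Structure constants as local characters)}\label{th2}
Let $n=n_1+n_2$, and let $Z\subset\Hilb^{n_1}\times\Hilb^{n_2}\times\Hilb^n$
be the variety (\ref{Z}). There is a $T$-equivariant Cohen--Macaulay sheaf
$\cH$ with support $Z$, of length one at the generic point of $Z$, such that
at every fixed point $p=(I_\lambda,I_\mu,I_\nu)$
\begin{equation}\label{KG}
K_p(\cH)\doteq(-1)^n\,G_{\lambda\mu}^\nu(q,t).
\end{equation}
The integers $e_D$ constructed for the triple $\lambda,\mu,\nu$ add up to the
multiplicity of $Z$ at $p$.
\end{theorem}

\begin{corollary}\label{cor1}
Suppose that $c_{\lambda\mu}^\nu\ne0$.

1. There are families of disjoint finite sets $A_\varepsilon,
A'_\varepsilon\subset\C^2$ such that the ideals of $A_\varepsilon$,
$A'_\varepsilon$ and $A_\varepsilon\cup A'_\varepsilon$ tend to $I_\lambda$,
$I_\mu$ and $I_\nu$.

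2. The Garsia--Haiman ring $\cP_{I_\nu}$ maps onto
$\cP_{I_\lambda}\otimes\cP_{I_\mu}$. Consequently
$$
\widetilde H_\nu[X+Y;q,\tau]-
\widetilde H_\lambda[X;q,\tau]\,\widetilde H_\mu[Y;q,\tau]
$$
is a combination of products $s_\rho[X]s_\sigma[Y]$ with coefficients in
$\Z_{\ge0}[q,\tau]$.
\end{corollary}
{\bf Proof:}
At $t=q$ one has $G_{\lambda\mu}^\nu=c_{\lambda\mu}^\nu\prod_{s\in B}
(1-q^{h(s)})\ne0$. By (\ref{KG}) the point $p$ lies in $Z$. Triples of
reduced schemes are dense in $Z$, and part 1 follows.

On $Z$ consider the two quotient bundles of $R\otimes\mathcal O_Z$ whose
fibres at $(I,J,K)$ are $\cP_K$ and $\cP_I\otimes\cP_J$. For a reduced triple
they are the rings of functions on an $S_n$-orbit and on an
$S_{n_1}\times S_{n_2}$-orbit inside it. So the map from the kernel of the
first quotient to the second quotient vanishes on a dense open set. Since
$Z$ is reduced, it vanishes everywhere. At $p$ we get a surjection which
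commutes with $T\times S_{n_1}\times S_{n_2}$. $\Box$

\begin{corollary}
For every integer $k\ge1$ the polynomial $G_{\lambda\mu}^\nu(q,q^k)$ is
divisible by $\prod_{s\in B}\bigl(1-q^{\gcd(h(s),k-1)}\bigr)$, and the
integer $g_{\lambda\mu}^\nu(k)$ is divisible by
$\prod_{s\in B}\gcd(h(s),k-1)$. If $\zeta$ is a root of unity of order $\ell$,
then $G_{\lambda\mu}^\nu$ vanishes at $(\zeta,\zeta)$ to order at least
$\#\{s\in B:\ \ell\mid h(s)\}$.
\end{corollary}
{\bf Proof:}
The numbers $a+1+kl$, $a+k(l+1)$, $k(a+1)+l$ and $ka+l+1$ are all congruent
to $h(s)$ modulo $k-1$. If $\ell\mid h(s)$, then $U(s)$ and $L(s)$ both
vanish at $(\zeta,\zeta)$. So every term of the hook expansion has the
stated properties. $\Box$

\medskip
{\bf Proof of theorem \ref{th1}:}

There are two steps. In propositions \ref{p1} and \ref{p2} we write the
scalar product as the local character of a sheaf with isotropic support.
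In propositions \ref{p3} and \ref{p4} we show that the local character of
any such sheaf has a hook expansion. A variety is called isotropic if the
symplectic form vanishes on the smooth part of each of its components.

Put
$$
X_1=\prod_i\Hilb^{|\lambda^i|},\qquad X_2=\prod_j\Hilb^{|\nu^j|},\qquad
X=X_1\times X_2 .
$$
Give $X_1$ and $X_2$ the sums $\Omega_1,\Omega_2$ of the forms (\ref{om}), and
give $X$ the form $\Omega_1-\Omega_2$. The cycle of a point of $X_1$ or $X_2$
is the sum of the cycles of its ideals. Let $\Sigma\subset X$ be the set
where the two cycles agree. Let $\Sigma_1\subset X_1$ be the set where the
cycle lies on the line $y=0$. Let $p=(p_1,p_2)\in X$ be the fixed point given
by the partitions.

\begin{proposition}\label{p1}
The varieties $\Sigma$ and $\Sigma_1$ are isotropic. Their codimensions are
therefore at least $2n$ and $n$.
\end{proposition}
{\bf Proof:}
Let $Y$ be a component of $\Sigma$. Over a finite extension of its function
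field every commuting pair $M_x,M_y$ becomes upper triangular. On an \'etale
cover of an open part of $Y$ we thus get
$$
{\rm tr}\,(dM_x\wedge dM_y)=\sum dx_i\wedge dy_i,
$$
the sum being taken over the points of the cycle. On $Y$ the two cycles
agree, so $\Omega_1=\Omega_2$. On a component of $\Sigma_1$ the same formula
holds with all $y_i=0$. Finally $\dim X=4n$ and $\dim X_1=2n$. $\Box$

\begin{proposition}\label{p2}
There are $T$-equivariant sheaves $\cH$ on $X$ and $\cH_\rho$ on $X_1$,
supported on $\Sigma$ and $\Sigma_1$, such that
$$
K_p(\cH)\doteq(-1)^n\Bigl\langle\prod J_{\lambda^i},\prod J_{\nu^j}
\Bigr\rangle_{q,t},\qquad
K_{p_1}(\cH_\rho)\doteq(-1)^n\Bigl\langle\prod J_{\lambda^i},s_\rho\Bigr\rangle .
$$
Each of them is zero or Cohen--Macaulay, of pure dimension $2n$ and $n$
respectively.
\end{proposition}
{\bf Proof:}
Take the external product of the Procesi bundles on $X_1$ and induce it from
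$\prod S_{|\lambda^i|}$ to $S_n$. This gives a vector bundle $E_1$ with a
fibrewise action of $S_n\ltimes R$. Define $E_2$ on $X_2$ in the same way.
Let $V\subset R$ be the span of the $2n$ variables. It acts on
$\Hom(E_2,E_1)$ by the commuting operators $\phi\mapsto w\phi-\phi w$,
$w\in V$. Take the invariant part of the Koszul complex of these operators:
\begin{equation}\label{kos}
C_i=\bigl(\Hom(E_2,E_1)\otimes\Lambda^iV\bigr)^{S_n},\qquad 0\le i\le2n .
\end{equation}

A joint eigenvalue of the operators is the difference of an ordering of the
first cycle and an ordering of the second. Outside $\Sigma$ it is never
zero, so the complex is exact there. We now use the acyclicity lemma
\cite{PS}: a complex of vector bundles $C_m\to\dots\to C_0$ on a smooth
variety, which is exact outside a subset of codimension at least $m$, is a
resolution of its homology in degree $0$. By proposition \ref{p1} it applies
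to (\ref{kos}). Let $\cH$ be the resulting sheaf. Its projective dimension
is at most $2n$, and its support has codimension at least $2n$. So it is
Cohen--Macaulay of pure codimension $2n$.

We compute the character of (\ref{kos}) at $p$. Put $F=\prod J_{\lambda^i}$
and $F'=\prod J_{\nu^j}$. By (\ref{Ht}) and (\ref{dual}), the fibres of $E_1$
and of the dual of $E_2$ have Frobenius characteristics $F[X/(1-t)]$ and
$\omega F'[X/(1-t)]$, up to monomials. Tensoring with
$\sum(-1)^i\Lambda^iV$ is the substitution $X\mapsto X(1-q)(1-t^{-1})$. Hence
$$
K_p(\cH)\doteq
\Bigl\langle F\Bigl[X\frac{(1-q)(1-t^{-1})}{1-t}\Bigr],\
\omega F'\Bigl[\frac{X}{1-t}\Bigr]\Bigr\rangle .
$$
In the basis of power sums, each factor $p_j$ acquires the multiplier
$$
\frac{(1-q^j)(1-t^{-j})}{1-t^j}\cdot\frac{(-1)^{j-1}}{1-t^j}
=(-t)^{-j}\,\frac{1-q^j}{1-t^j}.
$$
This gives the first formula.

For the second, take the Koszul complex of $y_1,\ldots,y_n$ acting on $E_1$,
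and pass to the multiplicity spaces of the irreducible representation
$\rho'$ of $S_n$. This complex has length $n$ and is exact outside
$\Sigma_1$. As before it resolves a Cohen--Macaulay sheaf $\cH_\rho$, and
$$
K_{p_1}(\cH_\rho)\doteq
\Bigl\langle F\Bigl[X\frac{1-t^{-1}}{1-t}\Bigr],s_{\rho'}\Bigr\rangle
=(-t)^{-n}\langle F,s_\rho\rangle .\qquad\Box
$$

\begin{proposition}{(Limits of isotropic varieties)}\label{p3}
Let $\mathcal X\to\C$ be a smooth morphism with a regular relative $2$-form.
Let $\mathcal Y\subset\mathcal X$ be an irreducible closed subvariety which
dominates $\C$. If the general fibre of $\mathcal Y$ is isotropic, so is its
fibre over $0$.
\end{proposition}
{\bf Proof:}
Make a base change $z=w^N$ and normalize. If $N$ is sufficiently divisible,
the fibre of the new family over $0$ is generically reduced. The new family
is then smooth over $\C$ at the generic points of this fibre, so relative
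$2$-forms are a locally free sheaf there. The pullback of our form vanishes
on a dense open set. Hence it vanishes near these points, and in particular
on the components of the new fibre. These components map finitely onto the
components of the old fibre. In characteristic $0$ such maps are generically
\'etale. $\Box$

\begin{proposition}\label{p4}
Let $Y$ be a smooth symplectic variety of dimension $2m$ with an action of
$T$, and let $p$ be a fixed point. Suppose that at $p$ the form is
$\sum_{s\in B}u_s\wedge v_s$, where $u_s,v_s$ are cotangent vectors of weights
$\xi_s,\eta_s$. Let $\cF$ be an equivariant coherent sheaf with isotropic
support. Then
\begin{equation}\label{loc}
K_p(\cF)=\sum_{D\subset B}k_D\prod_{s\in D}(1-\xi_s)\prod_{s\notin D}(1-\eta_s),
\end{equation}
where $k_D\in\Z[q^{\pm1},t^{\pm1}]$ and $k_D(1,1)\ge0$. The sum of the
numbers $k_D(1,1)$ is the Hilbert--Samuel multiplicity of $\cF$ at $p$ in
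dimension $m$.
\end{proposition}
{\bf Proof:}
Let $S=\C[u_s,v_s:\ s\in B]$ be the ring of functions on $T_pY$. Let $M$ be
the associated graded module of $\cF$ for the maximal ideal of $p$. It is
the special fibre of a flat equivariant family of sheaves on the
deformation of $Y$ to $T_pY$, and the other fibres are copies of $\cF$. An
equivariant resolution of the family restricts to resolutions of all fibres.
So $K_p(\cF)=K_0(M)$.

If $z$ is the parameter of the deformation, then $z^{-2}$ times the
symplectic form extends to a regular relative form. Its value on $T_pY$ is
$\sum du_s\wedge dv_s$. By flatness every component of the support of the
family dominates the base. So the support of $M$ is isotropic, by
proposition \ref{p3}.

For $s\in B$ let $\Gamma_s\cong\C^*$ act by
$(u_s,v_s)\mapsto(zu_s,z^{-1}v_s)$ and fix the other coordinates. It
preserves the symplectic form. It commutes with $T$, with dilations and with
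the other groups $\Gamma_{s'}$. Write $M=M'/M''$, where $M'$ is free on
generators which are homogeneous for $T$ and for the degree. Let $\Gamma_s$
act on $M'$ and fix the generators. Replace $M''$ by the limit of $z\cdot M''$
as $z\to0$, that is, by its initial submodule.

This is again a flat degeneration. It does not change the $T$-character of
any graded piece of $M$, so it preserves $K_0(M)$ and the multiplicity. By
proposition \ref{p3} the support remains isotropic. The new support is the
limit of the old one, so it is stable under $\Gamma_s$ and under every
$\Gamma_{s'}$ which preserved the old one. We do this for all $s\in B$ in
turn. Thus we may assume that the support of $M$ is an isotropic cone stable
under all $\Gamma_s$.

The Euler vector field and the field $u_s\partial_{u_s}-v_s\partial_{v_s}$
are then tangent to each component of the support. Their symplectic product
is $-2u_sv_s$. Hence $u_sv_s=0$ on the support for every $s$. So each
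component lies in one of the coordinate Lagrangian subspaces
$$
\Lambda_D=\{u_s=0\ \hbox{for}\ s\in D,\quad v_s=0\ \hbox{for}\ s\notin D\}.
$$

Choose an equivariant filtration of $M$ whose factors are rings
$S/\mathfrak p$, with $\mathfrak p$ prime, twisted by characters of $T$. Each
factor is a module over the polynomial ring $\C[\Lambda_D]$ for some $D$.
Take a finite equivariant free resolution over that ring. It shows that the
local character of the factor is
$$
k\,\prod_{s\in D}(1-\xi_s)\prod_{s\notin D}(1-\eta_s),\qquad
k\in\Z[q^{\pm1},t^{\pm1}].
$$
The number $k(1,1)$ is the rank of the factor over $\C[\Lambda_D]$. It equals
$1$ if $\mathfrak p$ is the ideal of $\Lambda_D$, and $0$ otherwise. Summing
over the factors we obtain (\ref{loc}), where $k_D(1,1)$ is the length of $M$
at the generic point of $\Lambda_D$. Each $\Lambda_D$ has degree one, so these
lengths add up to the multiplicity. $\Box$

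\medskip
Now apply proposition \ref{p4} to $\cH$ with $m=2n$, and to $\cH_\rho$ with
$m=n$. The bases required are those of section \ref{hilb}, with the signs of
the $v_s$ changed on $X_2$. By (\ref{wt}),
$$
\prod_{s\in D}(1-\xi_s)\prod_{s\notin D}(1-\eta_s)\doteq(-1)^{m-|D|}H_D .
$$
Together with proposition \ref{p2} this gives (\ref{main}) and (\ref{main2}),
with $e_D=k_D(1,1)$. For Jack functions put $q=t^\alpha$, divide by
$(1-t)^m$ and let $t\to1$. This proves theorem \ref{th1}. The formula for
$c_{\lambda\mu}^\nu$ in the introduction is the case $\alpha=1$, where all the
$h_D$ are equal. $\Box$

\begin{remark}
The use of a dimension bound to show that a complex is a sheaf comes from
the proof of the McKay correspondence in ref.~\cite{BKR}. Computing
equivariant classes by degeneration to coordinate subspaces is the method of
Knutson and Miller \cite{KM}. Here the degeneration is chosen to preserve
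the symplectic form, and this forces one hook from each box. For a torus
which preserves the form, the cohomological version of (\ref{loc}) is the
integrality of Lagrangian residues in ref.~\cite{MO}. Haiman's description of
the tangent space at $I_\lambda$ also appears in the formula of ref.~\cite{Sa}.
\end{remark}

{\bf Proof of theorem \ref{th2}:}
Take the sheaf $\cH$ of proposition \ref{p2} with $r=2$, $r'=1$. It does not
depend on the partitions, and it satisfies (\ref{KG}). It remains to find its
support and its generic length.

Consider the triples $(I,J,K)\in\Sigma$ for which $I$ and $J$ have given
multiplicities $(i_j,i'_j)$ at the distinct points of the cycle of $K$. The
ideals of colength $i\ge1$ supported at a given point form a variety of
dimension $i-1$, see ref.~\cite{Br}. So a point with $i_ji'_j=0$ contributes
$2(i_j+i'_j)$ parameters, and any other point contributes $2(i_j+i'_j)-1$.
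Thus the part of $\Sigma$ where the supports of $I$ and $J$ meet has dimension
less than $2n$. It contains no component of the support of $\cH$, since $\cH$
has pure dimension $2n$.

Now let the supports be disjoint. By (\ref{kos}) and property 3 of section
\ref{proc}, the dual of the fibre of $\cH$ at $(I,J,K)$ is
$$
\Hom_{S_n\ltimes R}(\cP_{I\cap J},\cP_K).
$$
Such a homomorphism sends $1$ to an invariant of $\cP_K$, that is, to a
scalar. If the scalar is not zero, the homomorphism is surjective. The
dimensions are equal, so the two quotients of $R$ coincide, and $K=I\cap J$
by property 2. Conversely, for $K=I\cap J$ the identity is such a
homomorphism. So the support of $\cH$ is $Z$.

At a general point of $Z$ the $n$ points are distinct. In \'etale coordinates
the complex (\ref{kos}) is then, up to an exact summand, the Koszul complex of
the $2n$ equations which identify the points of $I$ and $J$ with those of $K$.
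So the generic length is one. Hence $\cH$ and $Z$ have the same multiplicity
at $p$, and the last statement follows from proposition \ref{p4}. $\Box$

\medskip
We finish with what the sheaf $\cH$ says about positivity. For a fixed point
$p\in Z$, let $Z^+$ and $Z^-$ be the attracting and repelling sets of $p$ in
$Z$ for the subgroup $q=t=z$ of $T$. We label them so that the $v_s$ vanish
on the tangent space of $Z^+$.

\begin{theorem}{(A criterion for positivity)}\label{th3}
Let $p=(I_\lambda,I_\mu,I_\nu)\in Z$. If $\dim Z^+\le n$ and $\dim Z^-\le n$,
then $G_{\lambda\mu}^\nu(q,t)\ge0$ for all $0<q,t<1$. The inequality is strict
when $\log q/\log t$ is rational.
\end{theorem}
{\bf Proof:}
By continuity it is enough to treat $q=z^i$, $t=z^j$, where $i,j$ are
positive integers and $0<z<1$. For this subgroup $\C^*\subset T$ all $u_s$
have positive weights and all $v_s$ have negative weights, by (\ref{wt}). So
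its attracting and repelling sets are again $Z^\pm$. By Luna's theorem
\cite{Lu}, a stable analytic neighbourhood of $p$ in $X$ is equivariantly
isomorphic to a stable neighbourhood of $0$ in $T_pX$. There
$Z^+=Z\cap\{v=0\}$ and $Z^-=Z\cap\{u=0\}$.

Let $N$ be a positive common multiple of the weights. Choose general
polynomials $f_1,\ldots,f_n$ in the $u_s$ of weight $N$, and
$f'_1,\ldots,f'_n$ in the $v_s$ of weight $-N$. By the hypothesis, $0$ is the
only common zero of the $f$'s on $Z^+$, and of the $f'$'s on $Z^-$.

We claim that $0$ is an isolated common zero of all $2n$ polynomials on $Z$.
Otherwise take nonzero common zeros which tend to $0$. They have $u\ne0$, as
they do not lie in $Z^-$. Move each of them by $\C^*$ until $|u|$ equals a
small fixed number. This decreases $|v|$. A limit point is then a nonzero
common zero of the $f$'s on $Z^+$, a contradiction.

Since $\cH$ is Cohen--Macaulay of dimension $2n$, the polynomials form a
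regular sequence on its stalk at $p$. The quotient is a nonzero module of
finite length. Its character $\chi(z)$ has nonnegative coefficients.
Computing the local character of the quotient in two ways, we get
$$
K_p(\cH)\,(1-z^N)^n(1-z^{-N})^n=\chi(z)\prod_{s\in B}(1-\xi_s)(1-\eta_s).
$$
Here $\xi_s<1<\eta_s$ and $|B|=2n$, so the right side is positive. Hence
$(-1)^nK_p(\cH)>0$, and (\ref{KG}) gives the result. $\Box$

\begin{remark}\label{fail}
The hypothesis of theorem \ref{th3} fails for $\lambda=\mu=(4,2)$,
$\nu=(6,4,2)$, where $n=12$. Let $f,f'\in\C[[x,y]]$ be general of orders $3$
and $4$. The ideals $K=(f,f')$ have Hilbert function $(1,2,3,3,2,1)$ and form
a family of dimension $9$, see ref.~\cite{Ia}. The curve $f=0$ has three
branches. On it $f'=\phi\phi'$, where $\phi$ is any function of order $2$ on
each branch. Up to units there is a $3$-dimensional family of such $\phi$.
The triples $((f,\phi),(f,\phi'),K)$ lie in $Z$, as one sees by adding small
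constants to $f,\phi,\phi'$. For a general triple, multiplication by $x$ has
Jordan types $\lambda,\mu,\nu$. Together with translations along the line
$x=0$, these triples give $\dim Z^-\ge13$. So the positivity conjecture needs
an argument beyond theorem \ref{th3}.
\end{remark}

\end{document}
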